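\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Eh}{\widehat{\mathbb E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cT}{\mathcal T}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Var}{Var}
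\DeclareMathOperator{\err}{err}

\title{On the aspect ratio in graphically local dimension reduction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Given a Euclidean point set of aspect ratio $\Phi$ and a graph on it, we ask how many dimensions are needed to preserve the lengths of the edges up to distortion $1+\eps$. Jain and Tu showed that the Johnson--Lindenstrauss dimension $\eps^{-2}\log n$ can be necessary for $n$ points and maximum degree $3$. Their examples have $\Phi=O(\eps^{-2}\log n)$, and they asked whether bounded aspect ratio is possible.

We show that it is not. For maximum degree $3$ and an unrestricted number of points, the optimal dimension is $\Theta(\Phi^2/\eps)$, for all $\eps\le1$ and all $\Phi$ above an absolute constant.

We also strengthen their lower bound. We prove that it holds with $\Phi=O(\sqrt{\eps^{-1}\log n}\cdot\sqrt{\log(\eps^{-1}\log n)})$, which is best possible up to the second factor. For fixed $\eps$ this factor can be removed, and the optimal dimension is $\Theta_\eps(\min\{\Phi^2,\log n\})$.
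\end{abstract}

\maketitle

\section{Introduction}

The Johnson--Lindenstrauss (JL) lemma \cite{JL} maps any $n$ points of $\ell_2$ into dimension $O(\eps^{-2}\log n)$ with distortion $1+\eps$. When all pairwise distances have to be preserved, the optimal dimension is now known up to a constant for all $n$ and $\eps$. The lower bounds are due to Larsen and Nelson \cite{LN} and to Alon and Klartag \cite{AK}, and the matching upper bound for very small $\eps$ is due to Jain \cite{Jain}. This article concerns the case in which only a few of the distances at each point matter.

\medskip
\paragraph{\bf Graphically local dimension reduction}
Abraham, Bartal, and Neiman \cite{ABN} studied embeddings that preserve the distances from each point to its nearest neighbors. Schechtman and Shraibman \cite{SS} considered a variant in which the relevant pairs are the edges of a graph.

\begin{definition}
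Let $G$ be a graph on a finite metric space $(X,d_X)$. A map $f:X\to\ell_2^m$, which need not be injective, is a \emph{$G$-local $D$-embedding} if, for some $r>0$, every edge $\{x,y\}$ satisfies
\[
r\,d_X(x,y)\le\|f(x)-f(y)\|\le Dr\,d_X(x,y).
\]
The \emph{aspect ratio} $A_X$ is the diameter of $X$ divided by the least distance between distinct points. We write $m(n,\Phi,\eps)$ for the least $m$ such that every $X\subset\ell_2$ with $|X|\le n$ and $A_X\le\Phi$ has a $G$-local $(1+\eps)$-embedding into $\ell_2^m$, for every graph $G$ on $X$ of maximum degree at most $3$.
\end{definition}

A bound on the degree does not by itself bound the dimension. Schechtman and Shraibman \cite[Theorem~11]{SS} proved this for embeddings that are noncontracting on all pairs. Jain and Tu \cite[Theorem~3.2]{JT} removed that restriction with a general reduction. It converts an $n$-point space $X$ that requires distortion $D$ into a space of size $O(n^2)$ and aspect ratio $O(A_XD^2\log n/\delta)$ that requires $G$-local distortion $D-\delta$, for a graph $G$ of maximum degree $3$. Their principal application \cite[Corollary~3.6]{JT} states that, for fixed $\eta>0$ and $n^{-1/4+\eta}<\eps<1/100$,
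\begin{equation}\label{eq:JT}
m(n,\Phi,\eps)=\Omega_\eta(\eps^{-2}\log n)\qquad\text{if }\Phi\ge C\eps^{-2}\log n.
\end{equation}
They noted that no obstruction to a smaller aspect ratio was known. They also asked \cite[Question~3.8]{JT} whether the dimension can be bounded in terms of $\eps$, the degree, and the aspect ratio alone. We are not aware of any later progress on this question or on \eqref{eq:JT}.

\medskip
\paragraph{\bf Our contribution}
We answer the question affirmatively. For maximum degree $\Delta$, dimension $O(\Delta\Phi^2/\eps)$ suffices (Theorem~\ref{thm:upper}). Our main result, Theorem~\ref{thm:main}, gives lower bounds for maximum degree $3$. Its first part matches the upper bound: for $\Phi$ above an absolute constant and $0<\eps\le1$,
\begin{equation}\label{eq:sharp}
\sup_n m(n,\Phi,\eps)=\Theta(\Phi^2/\eps),\qquad m(n,\Phi,\eps)=\Theta_\eps(\min\{\Phi^2,\log n\}).
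\end{equation}
Its second part proves \eqref{eq:JT} under the weaker hypothesis
\[
\Phi\ge C\sqrt{\eps^{-1}\log n}\cdot\sqrt{\log(\eps^{-1}\log n)}.
\]
By the upper bound, \eqref{eq:JT} requires $\Phi=\Omega_\eta(\sqrt{\eps^{-1}\log n})$. We do not know whether the remaining factor is needed when $\eps\to0$. We also save a factor $\sqrt{D-1}$ in the aspect ratio of the reduction itself (Corollary~\ref{cor:reduction}). All of our results use Euclidean targets, whereas the reduction in \cite{JT} allows any target.

\medskip
\paragraph{\bf Techniques and related work}
For the upper bound, the images of the points perform correlated random walks, and each step is orthogonal to the current images of the neighbors. Walks constrained to subspaces are standard in discrepancy theory \cite{Bansal,LM}, and related walks appear in \cite{sticky,Jain}. A loss of order $1/m$ on passing to rank $m$ is known for a single positive semidefinite objective \cite{BOV}. Here we control every edge at once.

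The lower bounds start from the binary trees of \cite{JT}, which replace a point by many nearby copies. We add a gadget that uses the parallelogram law to hold two copies within $O(\sqrt\eps)$ times the minimum distance of the space. The first lower bound applies this gadget to the discrete cube. The topological step there, in which the Borsuk--Ulam theorem is applied to a multilinear extension, is due to Oleszkiewicz \cite{Ole}. Eskenazis \cite{Esk} combined that step with Poincar\'e inequalities for biased product measures, as we do. The second lower bound uses Brouwer's theorem to find a correlated distribution of pairs on which the embedding fails. It also needs a product version of the sampling estimates for the cut norm in \cite{AFKK}.

\medskip
\paragraph{\bf Notation}
Implied constants are absolute unless a subscript indicates otherwise. We write $\|\cdot\|$ for the Euclidean norm of a vector and the operator norm of a matrix. For a vector-valued function $g$ of independent variables, $\Var g=\E\|g-\E g\|^2$. The Efron--Stein inequality states that $\Var g\le\sum_i\E\Var_ig$, where $\Var_i$ is the variance in the $i$th variable. See \cite{BLM} for this and the other standard probabilistic inequalities that we use.

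\section{Upper bounds for sets of bounded aspect ratio}

\begin{theorem}\label{thm:upper}
Let $X\subset\ell_2$ be finite with $A_X\le\Phi$, let $G$ be a graph on $X$ of maximum degree at most $\Delta$, where $\Delta\ge2$, and let $0<\eps\le1$. Then $X$ has a $G$-local $(1+\eps)$-embedding into $\ell_2^m$ with
\[
m=O\left(\min\left\{\frac{\Delta\Phi^2}{\eps},\ \frac{\Phi^2\log^2\Delta}{\eps^2}\right\}\right).
\]
\end{theorem}

We deduce this from an additive estimate, in which the points need not be distinct.

\begin{proposition}\label{prop:walk}
Let $H$ be a finite graph on $V$ of maximum degree at most $\Delta$, and let $x_v\in\ell_2$, $v\in V$, have norm at most $\Phi$. For every $m\ge2(\Delta+1)$ there is $f:V\to\R^m$ such that
\[
\bigl|\,\|f(u)-f(v)\|^2-\|x_u-x_v\|^2\bigr|\le\frac{5(\Delta+1)\Phi^2}{m}\qquad\text{for every edge }\{u,v\}.
\]
\end{proposition}

\begin{proof}
We may assume that $x_v\in\R^N$ and $\Phi>0$. Put $r=m-\Delta-1\ge m/2$, let $L$ be a large integer, and start from $f_0=0$. Given $f_t$, choose for each $v$ a subspace of $\R^m$ of dimension $r$ that is orthogonal to $f_t(v)$ and to $f_t(u)$ for all neighbors $u$ of $v$. Let $P_v$ be the orthogonal projection onto it. Draw fresh independent uniform vectors $\xi\in\{\pm1\}^N$ and $\sigma\in\{\pm1\}^m$, common to all vertices, and set
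\[
f_{t+1}(v)=f_t(v)+w_v,\qquad w_v=\frac{\ip{\xi}{x_v}}{\sqrt{rL}}\,P_v\sigma.
\]

Fix an edge $\{u,v\}$. Both $w_u$ and $w_v$ are orthogonal to $f_t(u)-f_t(v)$, so the squared length of the edge increases by exactly $\|w_u-w_v\|^2$. Conditionally on the past, this increment has mean
\[
\frac1L\left(\|x_u-x_v\|^2+2\Bigl(1-\frac{\tr(P_uP_v)}{r}\Bigr)\ip{x_u}{x_v}\right).
\]
We have $0\le r-\tr(P_uP_v)=\tr(P_u(I-P_v))\le\Delta+1$. Hence the sum of the $L$ conditional means is always within $4(\Delta+1)\Phi^2/m$ of $\|x_u-x_v\|^2$.

Each increment is $O_{N,m,\Phi}(1/L)$. The difference between $\|f_L(u)-f_L(v)\|^2$ and the sum of the conditional means is therefore a sum of martingale differences with total variance $O_{N,m,\Phi}(1/L)$. For $L$ large enough, Chebyshev's inequality and a union bound show that, with positive probability, this difference is at most $(\Delta+1)\Phi^2/m$ in absolute value on every edge. Take $f=f_L$.
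\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Scale and translate $X$ so that its least distance is $1$ and it contains the origin. With $m=\lceil15(\Delta+1)\Phi^2/\eps\rceil$, Proposition~\ref{prop:walk} preserves the squared length of each edge up to a factor $1\pm\eps/3$. This gives the first bound, since $(1+\eps/3)/(1-\eps/3)\le1+\eps$.

For the second bound, replace each $x\in X$ by a binary tree with $\Delta$ leaves and depth $O(\log\Delta)$, and place all vertices of this tree at $x$. Attach the edges of $G$ at $x$ to distinct leaves. The new graph has maximum degree at most $3$. Proposition~\ref{prop:walk} gives each tree edge length $O(\Phi/\sqrt m)$ and changes the length of each edge of $G$ by $O(\Phi^2/m)$. Restricting to the roots, we preserve the edge lengths of $G$ up to an additive error $O(\Phi\log\Delta/\sqrt m+\Phi^2/m)$. This is at most $\eps/3$ for a suitable $m=O(\Phi^2\eps^{-2}\log^2\Delta)$.
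\end{proof}

\section{Lower bounds for graphs of maximum degree three}

We now state our main result.

\begin{theorem}\label{thm:main}
There is an absolute constant $C_0$ such that the following hold for $n\ge16$ and $0<\eps\le1$.
\begin{enumerate}
\item[(i)] If $\Phi\ge C_0$, then
\[
m(n,\Phi,\eps)=\Omega\bigl(\min\{\Phi^2/\eps,\ \log n\}\bigr).
\]
\item[(ii)] Fix $\eta>0$. If $\eps\ge n^{-1/4+\eta}$ and $\Phi\ge C_0\sqrt{\eps^{-1}\log n\cdot\log(\eps^{-1}\log n)}$, then
\[
m(n,\Phi,\eps)=\Omega_\eta(\eps^{-2}\log n).
\]
\end{enumerate}
\end{theorem}

\begin{remark}
We comment on the sharpness of these bounds.
\begin{enumerate}
\item Theorem~\ref{thm:upper} and the JL lemma give $m(n,\Phi,\eps)=O(\min\{\Phi^2/\eps,\eps^{-2}\log n\})$. Together with (i), this proves \eqref{eq:sharp}. It also shows that the aspect ratio in (ii) is optimal up to a factor $O_\eta(\sqrt{\log(\eps^{-1}\log n)})$.
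\item The degree cannot be lowered, since graphs of maximum degree $2$ have locally isometric embeddings into the plane \cite[Proposition~3.4]{JT}.
\item The exponent $1/4$ cannot be raised. By a theorem of Barvinok \cite{Bar}, any $k$ prescribed distances that can be realized in $\ell_2$ can be realized in dimension at most $\sqrt{2k}$. Hence $m(n,\Phi,\eps)\le\sqrt{3n}$. This also gives a negative answer to \cite[Question~3.7]{JT} for bounded degree.
\item For $\eps\le1/3$, the hard set in (ii) can be placed in dimension $O(\eps^{-2}\log n)$. As in \cite{JT}, apply a JL map to a hard set for $3\eps$.
\end{enumerate}
\end{remark}

\subsection{Separating points and reducing the degree}
The next lemma lets us design hard instances with coincident points and large degrees. The parameter $\alpha$ will be the least distance in the resulting space. Binary trees alone, as in \cite{JT}, would give a similar statement with $\alpha\log\Delta$ in place of $\tau$.

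\begin{lemma}\label{lem:gadget}
Let $H$ be a finite graph on $V$ of maximum degree at most $\Delta$, where $\Delta\ge2$. Let $x_v$, $v\in V$, be points, not necessarily distinct, of a metric space $X$ of diameter at most $R$, and put $d_{uv}=d_X(x_u,x_v)$. For each $\alpha>0$ there is a metric space $Z$, Euclidean if $X$ is, with
\[
|Z|=O(\Delta|V|),\qquad A_Z=O(1+R/\alpha),
\]
and a graph $G$ on $Z$ of maximum degree at most $3$ with the following property. Let $0<\eps\le1$ and $\tau=\alpha\sqrt\eps\log\Delta$. If $Z$ has a $G$-local $(1+\eps)$-embedding into $\ell_2^m$, then there is $f:V\to\ell_2^m$ such that, for every edge $\{u,v\}$ of $H$:
\begin{enumerate}
\item[(a)] $\|f(u)-f(v)\|=O(d_{uv}+\tau)$;
\item[(b)] if $d_{uv}\ge\alpha$, then $d_{uv}-O(\tau)\le\|f(u)-f(v)\|\le(1+\eps)d_{uv}+O(\tau)$;
\item[(c)] if $R\le3$ and $\alpha\le\sqrt\eps/\log\Delta$, then $\|f(u)-f(v)\|^2=d_{uv}^2+O(\eps)$.
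\end{enumerate}
\end{lemma}

\begin{proof}
Under the hypotheses of (c) we have $\tau\le\eps$ and $\alpha^2=O(\eps)$, so (c) follows from (a) and (b). It suffices to prove (a) and (b) for $\Delta=3$. Indeed, we can replace each vertex by a binary tree as in the proof of Theorem~\ref{thm:upper}. By (a), each tree edge then has an image of length $O(\alpha\sqrt\eps)$, and we restrict $f$ to the roots. We may also rescale so that $\alpha=1$.

\emph{Construction.}
Let $e_v$, $v\in V$, be orthonormal vectors. The space $Z$ consists of the points $v_t=(x_v,te_v)$, for $v\in V$ and $t\in\{\pm1,\dots,\pm12\}$, with
\[
d_Z(u_s,v_t)^2=d_{uv}^2+\|se_u-te_v\|^2.
\]
All distances between distinct points lie in $[1,R+24]$. For each $v$, the graph $G$ contains the cycle
\[
v_{-12},v_{-10},\dots,v_{-2},v_2,\dots,v_{10},v_{12},v_{-12}.
\]
Give each edge of $H$ at $v$ its own two numbers from $\{2,4,\dots,12\}$. Suppose that $\{u,v\}$ receives $s,s'$ at $u$ and $t,t'$ at $v$.
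\begin{itemize}
\item If $d_{uv}\ge1$, add the edges $u_sv_t$, $u_{-s}v_{-t}$, $u_{s'}v_{-t'}$, and $u_{-s'}v_{t'}$.
\item If $d_{uv}<1$, put $i=s-1$ and $j=t-1$. Add the edges $u_su_i$, $u_{-s}u_{-i}$, $v_tv_j$, $v_{-t}v_{-j}$, and the four edges $u_{\pm i}v_{\pm j}$.
\end{itemize}
Every vertex has degree at most $3$.

Let $h$ be a $G$-local $(1+\eps)$-embedding, normalized so that $r=1$. Define
\[
f(v)=\frac{h(v_{12})+h(v_{-12})}2,\qquad \omega_v=\frac{h(v_{12})-h(v_{-12})}{24},
\]
so that $1\le\|\omega_v\|\le1+\eps$. For even $t$, the two arcs of the cycle from $v_t$ give $\|h(v_t)-h(v_{\pm12})\|\le(1+\eps)(12\mp t)$. With $\lambda=(12+t)/24$, it follows that
\begin{align}
\|h(v_t)-f(v)-t\omega_v\|^2
&=\lambda\|h(v_t)-h(v_{12})\|^2+(1-\lambda)\|h(v_t)-h(v_{-12})\|^2-\lambda(1-\lambda)\|24\omega_v\|^2\notag\\
&\le24^2\lambda(1-\lambda)\bigl((1+\eps)^2-1\bigr)=O(\eps).\label{eq:rod}
\end{align}

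\emph{Long edges.}
Suppose that $d=d_{uv}\ge1$, and put $w=f(u)-f(v)$. By \eqref{eq:rod}, each of the four edges $u_iv_j$ added for $\{u,v\}$ satisfies
\[
\|w+i\omega_u-j\omega_v\|^2=\theta_{ij}(d^2+i^2+j^2)+O(\sqrt\eps\,d),\qquad 1\le\theta_{ij}\le(1+\eps)^2.
\]
Average these identities with weights proportional to $1/|ij|$. The averages of $i$, $j$, and $ij$ vanish, and $\|\omega_u\|^2,\|\omega_v\|^2=1+O(\eps)$. Thus $\|w\|^2=\theta d^2+O(\sqrt\eps\,d)$ for some $\theta\in[1,(1+\eps)^2]$. Hence $\|w\|=\sqrt\theta\,d+O(\sqrt\eps)$, which proves (a) and (b) for this edge.

\emph{Short edges.}
Suppose that $d=d_{uv}<1$. Write $h(u_{\pm i})=c_u\pm b_u$ and $h(v_{\pm j})=c_v\pm b_v$. Averaging over the four edges $u_{\pm i}v_{\pm j}$ gives
\begin{equation}\label{eq:quad}
\|c_u-c_v\|^2+\|b_u\|^2+\|b_v\|^2\le(1+\eps)^2(d^2+i^2+j^2).
\end{equation}
Let $p=h(u_{12})-h(u_i)$ and $q=h(u_{-i})-h(u_{-12})$. Monotone paths in $G$ show that $\|p\|,\|q\|\le(1+\eps)(12-i)$. Also
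\[
p+q=24\omega_u-2b_u,\qquad p-q=2(f(u)-c_u).
\]
The first identity gives $\|b_u\|\ge i-O(\eps)$, and similarly $\|b_v\|\ge j-O(\eps)$. Since $i\ge1$, \eqref{eq:quad} now yields
\[
\|c_u-c_v\|^2=O(d^2+\eps),\qquad \|b_u\|\le i+O(d^2+\eps).
\]
Therefore $\|p+q\|\ge2(12-i)-O(d^2+\eps)$, and the parallelogram law gives $\|p-q\|^2=O(d^2+\eps)$. So $\|f(u)-c_u\|=O(d+\sqrt\eps)$. The same holds at $v$, and (a) follows.
\end{proof}

\subsection{The discrete cube}

\begin{proof}[Proof of Theorem~\ref{thm:main}(i)]
Let $N$ be the largest even integer not exceeding $c\min\{\Phi^2/\eps,\log n\}$, where $c>0$ is a small constant. We may assume that $N\ge4$, since otherwise the bound $m\ge1$ suffices. Fix a $3$-regular expander $\Gamma$ on $[N]$ (see \cite{HLW}). Any vectors $y_1,\dots,y_N$ with mean $\bar y$ then satisfy
\begin{equation}\label{eq:poincare}
\sum_i\|y_i-\bar y\|^2=O\Bigl(\sum_{\{i,j\}\in E(\Gamma)}\|y_i-y_j\|^2\Bigr).
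\end{equation}

Let $H$ have vertices $(x,i)\in\{\pm1\}^N\times[N]$, with $(x,i)$ placed at $x/\sqrt N$. Write $x^{(i)}$ for $x$ with its $i$th sign reversed. Join $(x,i)$ to $(x^{(i)},i)$, to $(-x,i)$, and to $(x,j)$ for $\{i,j\}\in E(\Gamma)$. Apply Lemma~\ref{lem:gadget} with $\Delta=5$ and $\alpha=\min\{1,c_1/\sqrt{\eps N}\}$, where $c_1>0$ is a small constant. Then $\tau=O(c_1/\sqrt N)$. If $c$ is small in terms of $c_1$ and $C_0$ is large, we have $|Z|\le n$ and $A_Z\le\Phi$.

Suppose that $Z$ has a $G$-local $(1+\eps)$-embedding into $\ell_2^m$ with $m<N$, and let $f$ be the map given by the lemma. Define the odd functions
\[
g_i(x)=f(x,i)-f(-x,i),\qquad g=\frac1N\sum_ig_i.
\]
For small $c_1$, the lemma and \eqref{eq:poincare} give, for all $x$ and $i$,
\[
\|g_i(x)\|\ge1,\qquad\|g_i(x)-g_i(x^{(i)})\|=O(N^{-1/2}),\qquad\sum_j\|g_j(x)-g(x)\|^2\le\frac1{100}.
\]
In particular, $\|g(x)\|\ge9/10$. For $\mu\in[-1,1]^N$, let $\E_\mu$ denote expectation under the product measure on $\{\pm1\}^N$ with mean $\mu$. The following claim goes back to \cite{Ole}; see also \cite{Esk}.

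\begin{claim}
There is $\mu\in[-1,1]^N$ such that $\E_\mu g=0$ and $I=\{i:|\mu_i|<1\}$ has at most $m$ elements.
\end{claim}

\begin{proof}
Choose $u_1,\dots,u_N\in\R^{m+1}$ so that any $m+1$ of them are linearly independent. By compactness, we can scale them so that every unit vector $\theta$ satisfies $|\ip\theta{u_i}|<1$ for at most $m$ indices $i$. Let $\mu_i(\theta)$ be the point of $[-1,1]$ nearest to $\ip\theta{u_i}$. The map $\theta\mapsto\E_{\mu(\theta)}g$ from the unit sphere of $\R^{m+1}$ to $\R^m$ is continuous and odd. By the Borsuk--Ulam theorem, it has a zero.
\end{proof}

Under this measure, the Efron--Stein inequality gives
\[
\frac{81}{100}\le\Var g\le\sum_{i\in I}\E_\mu\Var_ig\le2\sum_{i\in I}\E_\mu\|g-g_i\|^2+2\sum_{i\in I}\E_\mu\Var_ig_i\le\frac1{50}+O\Bigl(\frac mN\Bigr).
\]
Hence $m=\Omega(N)$, as required.
\end{proof}

\subsection{The Johnson--Lindenstrauss bound}
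The cube has exponentially many points in its dimension $N$. For part (ii) we can afford only $\exp(O(\eps^2N))$ points, so we use products of small random sets.

Fix $0<\rho\le1/2$ and positive integers $S,k,Q$. Put $N=Sk$, and view a vector in $\R^N$ as $S$ \emph{blocks} in $\R^k$. A \emph{bag} is a set $\{\pm\xi_1,\dots,\pm\xi_Q\}\subset\R^k$ of size $2Q$. For each $t\in[S]$ we will choose $Q$ \emph{left} bags and $Q$ \emph{right} bags, all disjoint. A \emph{left cell} is a product of $S$ left bags, one for each $t$. Let $\cX\subset\R^N$ be the union of the $Q^S$ left cells. Define right cells and $\cY$ in the same way. Finally, let
\[
\cT=\{T\in\R^{N\times N}:\ T=T^{\mathsf T},\ 0\preceq T\preceq\rho I,\ \tr T\ge\rho N/2\}.
\]

Given $T\in\cT$, a left cell $\cA$, and a right cell $\cB$, define probability measures on $\cA\times\cB$, $\cA$, and $\cB$ by
\[
\pi_{\cA\cB}(x,y)\propto e^{\ip x{Ty}},\qquad p_\cA(x)\propto e^{\|Tx\|^2/2},\qquad p_\cB(y)\propto e^{\|Ty\|^2/2}.
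\]
Let $\Sigma_\cA=\sum_xp_\cA(x)xx^{\mathsf T}$, and define $\Sigma_\cB$ similarly. For a matrix $M$, put
\[
\|M\|_{\infty\to1}=\max_{|\psi_1|,|\psi_2|\le1}\sum_{x,y}M(x,y)\psi_1(x)\psi_2(y).
\]
We measure the failure of a first-order approximation to $\pi_{\cA\cB}$ by
\[
\err(T,\cA,\cB)=\bigl\|\pi_{\cA\cB}(x,y)-p_\cA(x)p_\cB(y)(1+\ip x{Ty})\bigr\|_{\infty\to1}+\|\Sigma_\cA-I\|+\|\Sigma_\cB-I\|.
\]

\begin{lemma}\label{lem:sample}
Suppose that $\rho$ is at most a small absolute constant and that $\kappa:=\rho^2k\ge\max\{1,\log N\}$. Then for some $Q=e^{O(\kappa)}$ there is a choice of bags, all of whose vectors have squared norm at most $2k$, such that
\[
\E_{\cA,\cB}\err(T,\cA,\cB)=O(\rho^2)\qquad\text{for every }T\in\cT.
\]
Here $\cA$ and $\cB$ are independent uniformly random left and right cells.
\end{lemma}

We prove this in Section~\ref{sec:sample}. The next proposition is the obstruction to embedding.

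\begin{proposition}\label{prop:fixed}
Let $\cX,\cY$ be given by Lemma~\ref{lem:sample}, with $\rho$ at most a small absolute constant, and put $\beta=\rho/20$. Suppose that $a,b:\cX\times\cY\to\R^m$ satisfy the following for all $(x,y)$:
\begin{enumerate}
\item $a(-x,-y)=-a(x,y)$, $b(-x,-y)=-b(x,y)$, and $\|a(x,y)\|,\|b(x,y)\|\le2$;
\item $|\ip{a(x,y)}{b(x,y)}-\ip xy/N|\le\beta$;
\item changing one block of $y$ moves $a(x,y)$ by at most $\beta/\sqrt S$, and changing one block of $x$ moves $b(x,y)$ by at most $\beta/\sqrt S$.
\end{enumerate}
Then $m>N/2$.
\end{proposition}

\begin{proof}
Fix $T\in\cT$ for now. Write $\E_\pi$ for the expectation obtained by choosing $\cA,\cB$ uniformly and then $(x,y)\sim\pi_{\cA\cB}$.

\emph{Removing one variable.}
Under $\pi_{\cA\cB}$, the conditional law of $y$ given $x$ is a product measure. Its $t$th factor depends only on $Tx$ and on the $t$th bag of $\cB$. The average $\nu_x$ of this law over $\cB$ is therefore a product measure on $\cY$. Put $F(x)=\E_{y\sim\nu_x}a(x,y)$. Since bags are symmetric, (1) shows that $F$ is odd and $\|F\|\le2$. By (3) and the Efron--Stein inequality,
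\[
\E_{y\sim\nu_x}\|a(x,y)-F(x)\|\le\beta.
\]
The measure $p_\cB$ has mean zero. Taking $\psi_2=1$ thus shows that the first marginal of $\pi_{\cA\cB}$ is within $\err(T,\cA,\cB)$ of $p_\cA$ in $\ell_1$. As $p_\cA$ does not depend on $\cB$, we obtain
\[
\E_\pi\|a(x,y)-F(x)\|\le\beta+O(\rho^2).
\]
Define $F'(y)$ from $b$ in the same way. By (2),
\begin{equation}\label{eq:compare}
\E_\pi\ip xy/N\le\E_\pi\ip{F(x)}{F'(y)}+5\beta+O(\rho^2).
\end{equation}

\emph{Linearization.}
Grothendieck's inequality states that $|\sum M(x,y)\ip{u_x}{v_y}|=O(\|M\|_{\infty\to1})$ for vectors $u_x,v_y$ of norm at most $1$. Hence, on either side of \eqref{eq:compare}, we may replace $\pi_{\cA\cB}$ by $p_\cA(x)p_\cB(y)(1+\ip x{Ty})$ at a cost of $O(\rho^2)$. The constant term contributes nothing, by oddness. Define the $m\times N$ matrices
\[
U=\E_\cA\sum_xp_\cA(x)F(x)x^{\mathsf T},\qquad V=\E_\cB\sum_yp_\cB(y)F'(y)y^{\mathsf T}.
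\]
Then
\begin{align*}
\E_\pi\ip{F(x)}{F'(y)}&=\tr(UTV^{\mathsf T})+O(\rho^2),\\
\E_\pi\ip xy/N&=\tr\bigl((\E_\cA\Sigma_\cA)\,T\,(\E_\cB\Sigma_\cB)\bigr)/N+O(\rho^2)\ge\rho/2-O(\rho^2).
\end{align*}
Since $5\beta=\rho/4$ and $\rho$ is small, \eqref{eq:compare} gives
\begin{equation}\label{eq:positive}
\tr(UTV^{\mathsf T})\ge\rho/4-O(\rho^2)>0\qquad\text{for every }T\in\cT.
\end{equation}

\emph{A fixed point.}
The matrices $U$ and $V$ depend continuously on $T$. Let $\Pi$ be the nearest-point projection, in the Hilbert--Schmidt norm, onto the compact convex set $\cT$. By Brouwer's theorem, some $T\in\cT$ satisfies $T=\Pi(T-U^{\mathsf T}V)$. For this $T$ and the corresponding $U,V$, it follows that
\[
\tr(UTV^{\mathsf T})\le\tr(UT'V^{\mathsf T})\qquad\text{for all }T'\in\cT.
\]
If $m\le N/2$, then $\ker U$ has dimension at least $N/2$. We may then take $T'$ to be $\rho$ times the orthogonal projection onto $\ker U$. The right side vanishes, contradicting \eqref{eq:positive}.
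\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(ii)]
We may assume that $n$ is large in terms of $\eta$. By part (i), we may also assume that $\eps$ is smaller than any given absolute constant. Let $C_1\ge1$ be a large constant and $c>0$ a small one. Set
\[
\lambda=\log(\eps^{-1}\log n),\qquad\beta=C_1\eps,\qquad\rho=20\beta,\qquad k=\lceil2\lambda/\rho^2\rceil,\qquad S=\lfloor c\log n/\lambda\rfloor.
\]

Suppose first that $S\ge1$. Then $2\lambda\le\kappa\le3\lambda$, and $N=Sk=\Omega(\eps^{-2}\log n)$. Also $N\le\eps^{-2}\log n\le e^{2\lambda}$, so Lemma~\ref{lem:sample} applies. Let $H$ have vertex set $\cX\times\cY\times\{1,2\}$. Place $(x,y,1)$ at $x/\sqrt N$ and $(x,y,2)$ at $y/\sqrt N$. These points have norm at most $\sqrt2$. The edges are as follows.
\begin{itemize}
\item Join $(x,y,1)$ to $(x,y',1)$ if $y$ and $y'$ differ in one block.
\item Join $(x,y,2)$ to $(x',y,2)$ if $x$ and $x'$ differ in one block.
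\item Join all pairs among $(x,y,1)$, $(-x,-y,1)$, $(x,y,2)$, and $(-x,-y,2)$.
\end{itemize}
The degrees are at most $\Delta=2SQ^2+3=e^{O(\lambda)}$. Apply Lemma~\ref{lem:gadget} with $\alpha=\sqrt{\eps/S}/\log\Delta$, so that $\tau=\eps/\sqrt S$. For small $c$ and large $C_0$,
\[
|Z|=e^{O(\lambda S)}\le n,\qquad A_Z=O\bigl(\lambda\sqrt{S/\eps}\bigr)=O\bigl(\sqrt{\eps^{-1}\lambda\log n}\bigr)\le\Phi.
\]
Given a $G$-local $(1+\eps)$-embedding of $Z$ into $\ell_2^m$, let $f$ be the map from the lemma and define
\[
a(x,y)=\frac{f(x,y,1)-f(-x,-y,1)}2,\qquad b(x,y)=\frac{f(x,y,2)-f(-x,-y,2)}2.
\]
The quantities $\|a\|^2$, $\|b\|^2$, and $\ip ab$ are fixed linear combinations of squared lengths of edges of the third kind. By Lemma~\ref{lem:gadget}(c), they are within $O(\eps)$ of $\|x\|^2/N$, $\|y\|^2/N$, and $\ip xy/N$, respectively. By Lemma~\ref{lem:gadget}(a), edges of the first two kinds have images of length $O(\eps/\sqrt S)$. These implied constants do not depend on $C_1$. So the hypotheses of Proposition~\ref{prop:fixed} hold when $C_1$ is large and $\eps$ is small, and $m>N/2$.

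Now suppose that $S=0$, so that $\lambda>c\log n$. We use the following result of Alon and Klartag \cite[Section~2]{AK}. If $2/\sqrt r\le\beta\le1/10$, there are $r$ points in the unit ball of $\ell_2$ such that any map into $\ell_2^m$ preserving all squared distances up to an additive error $\beta$ has $m=\Omega(\beta^{-2}\log(2+\beta^2r))$. Take $r=\lfloor c\sqrt n\rfloor$, and note that $\beta^2r=\Omega(n^{2\eta})$. Apply Lemma~\ref{lem:gadget} to the complete graph on these points, with $\Delta=r$ and $\alpha=\sqrt\eps/\log r$. Then
\[
|Z|\le n,\qquad A_Z=O(\log n/\sqrt\eps)=O\bigl(\sqrt{\eps^{-1}\lambda\log n}\bigr)\le\Phi.
\]
Part (c) of that lemma gives $m=\Omega_\eta(\eps^{-2}\log n)$.
\end{proof}

\subsection{The sampling lemma}\label{sec:sample}

\begin{proof}[Proof of Lemma~\ref{lem:sample}]
Generate each bag from $Q$ standard Gaussian vectors in $\R^k$, all independent. Almost surely the bags are disjoint and have size $2Q$. Until the last step, fix $T\in\cT$ and the indices of a pair of cells $\cA,\cB$. Write $\mathbf E$ for expectation over the bags, $\Eh$ for the uniform average over $\cA\times\cB$, and $\E$ for expectation over a standard Gaussian $z=(x,y)\in\R^{2N}$. We will use the inequalities $S\le N\le e^\kappa$ and $\rho^2\ge1/N$.

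For a function $\phi(x,y)$, let
\[
\|\phi\|_\square=\sup_{|\psi_1|,|\psi_2|\le1}\E\,\phi(x,y)\psi_1(x)\psi_2(y),
\]
and let $\|\phi\|_{\widehat\square}$ be the same quantity with $\Eh$ in place of $\E$.

\emph{Step 1: the Gaussian model.}
The functions
\[
K(x,y)=\det(I-T^2)^{1/2}e^{\ip x{Ty}},\qquad p(x)=\det(I-T^2)^{1/2}e^{\|Tx\|^2/2}
\]
are probability densities with respect to the standard Gaussian measure, and both marginals of $K$ equal $p$. Work in an eigenbasis of $T$, with eigenvalues $t_i\in[0,\rho]$. Under $K$, the pairs $(x_i,y_i)$ are independent centered Gaussians with variances $(1-t_i^2)^{-1}$ and correlation $t_i$. Put
\[
\phi_0(x,y)=K(x,y)-p(x)p(y)(1+\ip x{Ty}).
\]
By Mehler's formula, the bilinear form with kernel $\phi_0$ is diagonal in the orthonormal Hermite basis for the measure with density $p$. Its eigenvalues are $0$ in degree zero, $t_i-t_i/(1-t_i^2)$ in degree one, and products of at least two of the $t_i$ in higher degrees. Consequently,
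\begin{equation}\label{eq:gauss}
\|\phi_0\|_\square\le\rho^2,\qquad\|\E\,p(x)xx^{\mathsf T}-I\|\le2\rho^2.
\end{equation}

\emph{Step 2: sampling one block at a time.}
Let $W(\phi)=\sum_u\E(\E_u\phi^2)^{1/2}$, where $u$ runs over the $2S$ blocks of $z$ and $\E_u$ integrates out the block $u$.

\begin{claim}\label{claim:hybrid}
We have
\[
\mathbf E|\Eh\phi-\E\phi|\le W(\phi)/\sqrt Q,\qquad\mathbf E\|\phi\|_{\widehat\square}\le\|\phi\|_\square+O\bigl(W(\phi)/\sqrt Q\bigr).
\]
\end{claim}

\begin{proof}
Replace the Gaussian measure by the uniform measure on the bag in one block at a time, conditioning on the bags already drawn. Consider the step for a block $u$ of $x=(u,w)$; blocks of $y$ are treated in the same way. Let $\nu_1$ and $\nu_2$ be the current measures on $w$ and $y$. The uniform measure on a bag is the average of two empirical measures, each coming from $Q$ independent Gaussians. By convexity, it suffices to treat one such sample $u_1,\dots,u_Q$. Put
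\[
J=Q^{-1/2}\iint\bigl(\E_u\phi(u,w,y)^2\bigr)^{1/2}\,d\nu_1(w)\,d\nu_2(y).
\]
By Cauchy--Schwarz, this step changes the integral of $\phi$ by at most $J$ in expected absolute value.

The current norm of $\phi$ is the supremum over $|\psi|\le1$ of the average over $u$ of
\[
\Psi_\psi(u)=\int\Bigl|\int\phi(u,w,y)\psi(y)\,d\nu_2(y)\Bigr|\,d\nu_1(w).
\]
By symmetrization, its expected increase is at most $\frac2Q\mathbf E\sup_\psi\sum_i\sigma_i\Psi_\psi(u_i)$, where the $\sigma_i$ are independent random signs. Move the supremum inside the integral over $w$, and remove the absolute value by the contraction principle. The supremum over $\psi$ can then be evaluated, and we obtain the bound
\[
O\Bigl(\frac1Q\iint\mathbf E\Bigl|\sum_i\sigma_i\phi(u_i,w,y)\Bigr|\,d\nu_1(w)\,d\nu_2(y)\Bigr)=O(J).
\]
Averaging over the earlier bags turns $\nu_1$ and $\nu_2$ into Gaussian measures, so $\mathbf EJ=Q^{-1/2}\E(\E_u\phi^2)^{1/2}$. Summing over the blocks proves both bounds.
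\end{proof}

\emph{Step 3: bounding $W$.}
Let $q$ be one of $K(x,y)$, $p(x)p(y)$, $p(x)$, or $p(y)$, and suppose that $|g(z)|\le1+\|z\|^2$. We show that
\begin{equation}\label{eq:W}
W(qg)\le e^{O(\kappa)}.
\end{equation}
In each case $q(z)\propto e^{\ip z{Mz}/2}$, where $\|M\|\le\rho$ and each diagonal $k\times k$ block $M_u$ satisfies $0\preceq M_u\preceq\rho^2I$. Write $z=(u,w)$, with $u$ a single block. Then
\[
q(u,w)=q(0,w)\,e^{\ip u{M_uu}/2+\ip hu},
\]
where $h\in\R^k$ is the image of $w$ under a matrix of norm at most $\rho$. We have $\E_uq\ge q(0,w)$, while
\[
\E_uq^4\le q(0,w)^4(1-4\rho^2)^{-k/2}\exp\bigl(8\|h\|^2/(1-4\rho^2)\bigr).
\]
H\"older's inequality therefore gives
\[
(\E_uq^2g^2)^{1/2}\le(\E_uq)\cdot e^{O(\kappa+\|h\|^2)}\cdot O(N+\|w\|^2).
\]
Under the density $\E_uq$, the vector $w$ is a centered Gaussian with covariance at most $2I$. Thus $h$ is a centered Gaussian in $\R^k$ with covariance at most $2\rho^2I$. For any fixed $C$ and small $\rho$, the mean of $e^{C\|h\|^2}$ is then at most $(1-4C\rho^2)^{-k/2}=e^{O(C\kappa)}$. Cauchy--Schwarz and a sum over the blocks give \eqref{eq:W}.

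\emph{Step 4: the expected error.}
Call a pair of cells \emph{short} if all vectors in its bags have squared norm at most $2k$. On a short pair, $\|x\|^2,\|y\|^2\le2N$, so $\err=O(N)$. The measures $\pi_{\cA\cB}$, $p_\cA$, and $p_\cB$ are obtained by normalizing $K$ and $p$. Accounting for the normalizing constants and using \eqref{eq:gauss}, we find that on a short pair
\begin{align*}
\err(T,\cA,\cB)\le{}&\|\phi_0\|_{\widehat\square}+4\rho^2+|\Eh K-1|+3N|\Eh\,p(x)p(y)-1|\\
&+\sum_{v\in\{x,y\}}\Bigl(2N|\Eh\,p(v)-1|+\sum_{i,j}\bigl|(\Eh-\E)\,p(v)v_iv_j\bigr|\Bigr).
\end{align*}
Take $Q=\lceil e^{A\kappa}\rceil$, where $A\ge10$ is a large absolute constant. Since $W$ is subadditive, Claim~\ref{claim:hybrid}, \eqref{eq:gauss}, and \eqref{eq:W} give
\[
\mathbf E[\err\cdot\mathbf 1_{\rm short}]\le5\rho^2+e^{O(\kappa)}/\sqrt Q\le6\rho^2.
\]

\emph{Step 5: uniformity in $T$.}
Let $\Xi_T$ be the average of $\err\cdot\mathbf 1_{\rm short}$ over all pairs of cells. It is a function of $2SQ$ independent bags. Each bag occurs in a fraction $1/Q$ of the pairs, so changing it changes $\Xi_T$ by $O(N/Q)$. By the bounded differences inequality,
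\[
\mathbf P(\Xi_T>7\rho^2)\le\exp\bigl(-\Omega(\rho^4Q/(SN^2))\bigr)\le\exp(-\Omega(N^5)).
\]
The set $\cT$ has an $N^{-4}$-net in operator norm of size $\exp(O(N^2\log N))$, and $N\ge\rho^{-2}$ is large. So with probability at least $2/3$, we have $\Xi_T\le7\rho^2$ throughout the net.

There are $2SQ^2=e^{O(\rho^2k)}$ Gaussian vectors, and each has squared norm above $2k$ with probability at most $e^{-k/8}$. For small $\rho$, all pairs of cells are therefore short with probability at least $2/3$. Fix bags for which both events occur. Moving $T$ by $N^{-4}$ changes $\ip x{Ty}$ by $O(N^{-3})$, and it changes $\pi_{\cA\cB}$, $p_\cA$, and $p_\cB$ by factors $1+O(N^{-3})$. Hence it changes $\err$ by $O(N^{-2})=O(\rho^2)$. The bound thus extends from the net to all of $\cT$.
\end{proof}

\subsection{An application and two questions}
Lemma~\ref{lem:gadget} also improves the general reduction of Jain and Tu when the target is Euclidean and the distortion is close to $1$.

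\begin{corollary}\label{cor:reduction}
Let $X$ be a metric space on $n\ge2$ points such that every embedding of $X$ into $\ell_2^m$ has distortion at least $D$, where $1<D\le2$. For $0<\delta<D-1$, there is a metric space $Z$, Euclidean if $X$ is, with
\[
|Z|=O(n^2),\qquad A_Z=O\bigl(A_X\sqrt{D-1}\,\log n/\delta\bigr),
\]
and a graph $G$ on $Z$ of maximum degree at most $3$ such that $Z$ has no $G$-local $(D-\delta)$-embedding into $\ell_2^m$.
\end{corollary}

\begin{proof}
Scale $X$ so that its least distance is $1$. Apply Lemma~\ref{lem:gadget} to the complete graph on $X$, with $\Delta=n$ and $\alpha=c\delta/(\sqrt{D-1}\log n)$, where $c>0$ is small. Then $\alpha\le1$. With $\eps=D-\delta-1$ we have $\tau\le c\delta$. By part (b), a $G$-local $(D-\delta)$-embedding of $Z$ would give an embedding of $X$ with distortion at most $(D-3\delta/4)/(1-\delta/4)<D$.
\end{proof}

When $D-1$ is comparable to $\delta$, this replaces $\delta^{-1}$ in the aspect ratio of \cite[Theorem~3.2]{JT} by $\delta^{-1/2}$. The dependence on $n$ cannot be eliminated if $Z$ is to be Euclidean. To see this, take $X$ to be a regular simplex and fix $D$ and $\delta$. Then $X$ requires dimension $\Omega(\log n)$, by a volume argument. Theorem~\ref{thm:upper} therefore forces $\Delta A_Z^2=\Omega_{D,\delta}(\log n)$ for any such $Z$ and any graph of maximum degree $\Delta$. This is an obstruction of the kind asked for in the remarks after \cite[Theorem~3.2]{JT}.

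Two gaps remain.

\begin{question}
Does Theorem~\ref{thm:main}(ii) hold for $\Phi\ge C\sqrt{\eps^{-1}\log n}$? The extra factor in our proof comes from the depth of the binary trees used to change a single block.
\end{question}

\begin{question}
Fix $\Phi$ and $\eps$, and let the maximum degree $\Delta$ grow. Theorem~\ref{thm:upper} gives dimension $O_{\Phi,\eps}(\log^2\Delta)$, while the complete graph on a regular simplex requires $\Omega(\log\Delta)$. What is the correct order?
\end{question}

\end{document}
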